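\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\1}{\mathbf 1}

\title{Sharp Hardy--Rellich constants on arc-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On $\Z^N$, the optimal constant in the discrete Hardy--Rellich inequality of
order $\ell$ is asymptotic to $(2N)^\ell$, and its first corrections have
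recently been computed.  We show that this is a general law for symmetric
graphs, with $2N$ replaced by the degree $D$.  Let $C_s$ be the optimal constant
of real order $s>0$ on an arc-transitive graph whose growth is superpolynomial,
or polynomial of sufficiently large degree.  Then $C_s$ is comparable to $D^s$,
uniformly in the graph, and the Hardy and Rellich constants are attained.
Moreover, $C_s/D^s$ is close to $1$ as soon as one ball of universal radius is
sparse, and the next term is the lowest eigenvalue of an explicit matrix on the
neighbours of the root.  The key step, which uses the structure of approximate
groups, is an inequality at infinity with any constant below $\pi^2/8$.  A
second, elementary argument gives the expansion under a purely local symmetry
assumption.  In particular, every infinite $2$-arc-transitive graph in which
vertices at distance two have $c$ common neighbours satisfies
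$C_1=D-\frac43c\,(1+O(D^{-1/6}))$.
\end{abstract}

\section{Introduction and main results}

The best constant in a Hardy inequality measures how strong an inverse-square
potential a Laplacian can absorb.  On $\mathbb R^N$ it equals $(N-2)^2/4$, and
the corresponding constant for the $\ell$th power of the Laplacian grows like
$N^{2\ell}$.  The lattice behaves differently.  Gupta \cite{Gupta2023} proved
that the constant $C_\ell(N)$ of $\Z^N$ has order $N^\ell$.  Gupta
\cite{Gupta2026} and Huang--Ye \cite{HuangYe} then showed that
$C_\ell(N)\sim(2N)^\ell$, and Lizama \cite{Lizama} found the next two terms.  In
fixed dimension, Lizama \cite{LizamaLow} and Alpay \cite{Alpay} proved that
$C_1(N)$ has the Euclidean value exactly for $3\leq N\leq8$.  Orthants and
product lattices are studied in \cite{LizamaOrthant,LizamaProduct}.

The number $2N$ is the degree of $\Z^N$, which suggests that the
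high-dimensional law has little to do with the lattice.  The proofs in
\cite{Gupta2023,Gupta2026,HuangYe,Lizama}, however, all pass to the torus by
Fourier transformation.  Lizama \cite[Section~8]{Lizama} asks for the analogous
expansion on other highly symmetric graphs, and also for powers of the punctured
Dirichlet Laplacian.  Beyond lattices, the literature mainly constructs weights
adapted to a given operator, on general graphs \cite{KPP,HKP}, on trees
\cite{BSV}, on spherically symmetric graphs \cite{FischerRose}, or under volume
doubling \cite{CGL}.  Uncertainty inequalities on general groups appear in
\cite{DallAraTrevisan}.  These works do not aim at the best coefficient of a
prescribed power weight.  The present paper determines its asymptotics without
commutativity, radial symmetry or doubling.

Throughout, $X$ is an infinite, connected, locally finite simple graph that is
\emph{arc-transitive}: its automorphisms act transitively on oriented edges.  Let
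$D$ be its degree, $P$ the transition operator of simple random walk, and
$L=D(I-P)$ the combinatorial Laplacian.  Fix a root $o$ and write $|x|$ for the
graph distance from $o$.  Spheres and closed balls about $o$ are denoted by $S_j$
and $B_\rho$, and $V(\rho)=|B_\rho|$.  The growth degree is
\[
 Q(X)=\limsup_{n\to\infty}\frac{\log V(n)}{\log n}\in[1,\infty].
\]
For real $s>0$ put
\begin{equation}\label{eq:C}
 C_s(X)=\inf_{\substack{u\in C_c(X),\ u(o)=0\\u\ne0}}
 \frac{\ip{u}{L^su}}{\sum_{x\ne o}|u(x)|^2/r(x)^{2s}},
\end{equation}
where $r(x)=|x|$ unless stated otherwise.  We say that $C_s(X)$ is attained if
the quotient has a minimizer in the completion of the admissible functions for
the norm $\norm{L^{s/2}u}$.  Let $C_s^{(j)}(X)$ be the minimum over admissible
functions supported in $B_j$.

The answer involves only local data.  Let $p_n=\ip{\delta_o}{P^n\delta_o}$, and
set
\[
 t=Dp_3,\qquad q=Dp_4,\qquad \sigma_j=\norm{P\1_{B_j}}.
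\]
Thus $t$ and $q$ are the densities of triangles and of closed walks of length
four.  The number $\sigma_j$ measures sparsity.  If all subgraphs of $B_{j+1}$
have average degree at most $\delta D$, then $\sigma_j\leq2\sqrt\delta$, as one
sees by orienting the edges with out-degrees at most $\delta D$ and using the
Schur test (compare \cite{Hayes}).  With $\Pi_j$ the projection onto $S_j$,
define the $D\times D$ matrix
\begin{equation}\label{eq:M}
 M_s=\Pi_1\left(-sP+\binom s2P^2-s^2P\,\frac{\Pi_2}{1-r^{-2s}}\,P\right)\Pi_1.
\end{equation}

\begin{theorem}\label{thm:main}
For every $s>0$ there are positive constants $Q_0,R,A,\sigma_*$, depending only
on $s$, such that the following holds whenever $Q(X)\geq Q_0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $A^{-1}D^s\leq C_s(X)\leq2^sD^s$, and $C_s(X)$ is attained if $s\leq2$ or
$D\geq A$.
\item $|D^{-s}C_s(X)-1|\leq A\sigma_R$.
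\item If $\sigma_R\leq\sigma_*$, then
\begin{equation}\label{eq:main}
 \bigl|D^{-s}C_s(X)-1-\lambda_{\min}(M_s)\bigr|\leq Aq\sigma_R,
\end{equation}
and $0\leq C_s^{(j)}(X)-C_s(X)\leq A_{s,j}D^s\sigma_j^{2j}$ for every $j\geq1$.
\end{enumerate}
\end{theorem}

For the Hardy inequality, \eqref{eq:main} reads
\begin{equation}\label{eq:hardy}
 \frac{C_1(X)}D=1-t-\frac43\Bigl(q-t^2-\frac1D\Bigr)+O(q\sigma_R).
\end{equation}
The estimate in (ii) has to exclude competitors at every distance from the root.
Fast growth does not obviously do this, because balls in lamplighter groups have
exponential volume and yet Dirichlet eigenvalue of order $\rho^{-2}$.  What is
needed is a constant at infinity strictly larger than the value $D^s$ produced by
the first shell.

\begin{theorem}\label{thm:infinity}
For $s>0$ and $0<\kappa<\pi^2/8$ there are $Q_0$ and $R$, depending only on $s$
and $\kappa$, such that if $Q(X)\geq Q_0$, then
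\[
 \ip{u}{L^su}\geq(\kappa D)^s\sum_{x\in X}\frac{|u(x)|^2}{\max(|x|,R)^{2s}},
 \qquad u\in\ell^2(X).
\]
\end{theorem}

Both the growth and the sparsity assumptions can be replaced by one condition on
the neighbours of the root.  Let $G$ be an arc-transitive group of automorphisms
of $X$.  Define $m$ as the least dimension of a non-zero $G_o$-invariant space of
real functions of mean zero on $S_1$.  Then $m=N-1$ for $\Z^N$ with $N\geq2$, and
$m=D-1$ for every $2$-arc-transitive graph.

This setting also accommodates Euclidean weights.  A \emph{harmonic realization}
is a map $b$ from $X$ to a real Hilbert space such that $Pb=b$ and
$\norm{b(x)-b(y)}$ is $G$-invariant and equal to $1$ on edges.  We call
$r(x)=\norm{b(x)-b(o)}$ a \emph{Euclidean radius} if $r(x)^2\geq3/2$ for
$|x|\geq2$.  The norm of $\Z^N$ is an example.  Recall that $X$ is amenable when
$\norm P=1$.

\begin{theorem}\label{thm:local}
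For every $s>0$ there are effective constants $m_0$ and $A$ with the following
property.  Let $m\geq m_0$, and let $r$ be the graph distance or a Euclidean
radius.  Then $C_s(X)$ is attained, and
\begin{equation}\label{eq:local}
 |D^{-s}C_s(X)-1|\leq Am^{-1/3},\qquad
 \bigl|D^{-s}C_s(X)-1-\lambda_{\min}(M_s)\bigr|\leq Aqm^{-1/6}.
\end{equation}
If $X$ is amenable or has a harmonic realization, the two bounds improve to $A/m$
and $Aqm^{-1/2}$, and $0\leq C_s^{(j)}(X)-C_s(X)\leq A_{s,j}D^sm^{-j}$ for every
$j\geq1$.
\end{theorem}

On $\Z^N$ this recovers the limit of \cite{Gupta2026,HuangYe} and the first
correction of \cite{Lizama}, for all real orders.  It also settles the expansion,
through the first correction, for all infinite $2$-arc-transitive graphs.  There
a new effect appears: when $s>1$ and there are no quadrilaterals, the minimizers
are not invariant under the stabilizer of the root.

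The proofs share one criterion.  A Hardy--Rellich inequality holds with constant
almost $\kappa^s$, for the normalized Laplacian, if functions with spectrum below
$\kappa\rho^{-2}$ have very little mass in $B_\rho$.  For
Theorem~\ref{thm:infinity} we embed $X$ in a sphere by a spectral projection, as
in Lyons--Oveis Gharan \cite{LOG}.  When $\kappa<\pi^2/8$, the ball $B_\rho$ is
mapped well inside a hemisphere.  We show that concentration would then give the
ball large multiplicative energy in the automorphism group, which forces
polynomial growth of bounded degree.

For Theorem~\ref{thm:local} we embed $X$ at the bottom of its spectrum, following
the construction of harmonic maps by Lee--Peres \cite{LeePeres}.  Local symmetry
spreads the edges at each vertex over at least $m$ directions, a discrete
analogue of Takahashi's theorem \cite{Takahashi}.  The squared distance along the
random walk is then nearly deterministic.  In both cases we finish with a form
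version of the first-shell reduction of \cite{Lizama}.

Section~2 proves the criterion.  Sections~3 and~4 verify it under the two sets of
hypotheses.  Section~5 contains the reduction and completes the proofs, and
Section~6 treats examples and the Dirichlet convention.

\section{Operator framework and a spectral criterion}

It suffices to consider real functions.  Constants $A$ and implied constants
depend only on $s$ unless indicated otherwise.  Put
\[
 \cL=I-P,\qquad \fe[u]=\ip{u}{\cL^su},\qquad
 E(\nu)=\1_{[0,\nu]}(\cL),\qquad \mu(\nu)=\ip{\delta_o}{E(\nu)\delta_o}.
\]
The maximum principle gives $E(0)=0$.  Since $P$ has non-negative entries, the
bottom of the spectrum of $\cL$ is $\lambda_0=1-\norm P$.

By arc-transitivity, the symmetric non-negative matrix $\Pi_1P^n\Pi_1$ has all
row sums equal to $Dp_{n+2}$, and this is therefore its norm.  With
$\omega=(p_6/p_4)^{1/2}$ we obtain
\begin{equation}\label{eq:moments}
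 \norm{\Pi_1P\Pi_1}=t,\qquad \norm{P\Pi_1}^2=q,\qquad
 \norm{P^2\Pi_1}^2=q\omega^2.
\end{equation}
As $p_2=1/D$ and $p_{2n}=\norm{P^n\delta_o}^2$ is log-convex,
\begin{equation}\label{eq:order}
 \max(t^2,1/D)\leq q\leq\omega^2\leq\sigma_2^2,
 \qquad \norm{M_s}\leq A(t+q)\leq2A\omega.
\end{equation}
Testing with $\delta_y$, $y\in S_1$, and using $(1-x)^s\leq1-sx+Ax^2$ on
$[-1,1]$, gives
\begin{equation}\label{eq:upper}
 D^{-s}C_s^{(j)}(X)\leq\fe[\delta_y]\leq\min(2^s,1+A/D).
\end{equation}

The next lemma sums over scales without losing a constant factor.

\begin{lemma}\label{lem:criterion}
Let $w:X\to[1,\infty)$ and $\kappa,\varepsilon>0$.  Suppose that
\begin{equation}\label{eq:criterion}
 \norm{\1_{\{w\leq\rho\}}E(9^{-i}\kappa\rho^{-2})}
 \leq\varepsilon3^{-(s+1)i}\qquad(\rho>0,\ i=0,1,2,\ldots).
\end{equation}
Then $\norm{w^{-s}u}^2\leq\kappa^{-s}(1+2\cdot3^s\varepsilon)^2\fe[u]$ for all
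$u\in\ell^2(X)$.
\end{lemma}

\begin{proof}
Let $d\tau=2s\rho^{-2s-1}d\rho$ on $(0,\infty)$.  For $a>0$, Fubini's theorem and
the spectral theorem give
\[
 \int\norm{\1_{\{w\leq\rho\}}u}^2d\tau=\norm{w^{-s}u}^2,\qquad
 \int\norm{(I-E(a\rho^{-2}))u}^2d\tau=a^{-s}\fe[u].
\]
Write $E_i=E(9^{-i}\kappa\rho^{-2})$.  Since $E_i\to0$ strongly,
$u=(I-E_0)u+\sum_{i\geq0}E_i(I-E_{i+1})u$.  Hence
\[
 \norm{\1_{\{w\leq\rho\}}u}\leq\norm{(I-E_0)u}
 +\varepsilon\sum_{i\geq0}3^{-(s+1)i}\norm{(I-E_{i+1})u}.
\]
Taking norms in $L^2(\tau)$ gives
$\norm{w^{-s}u}\leq\kappa^{-s/2}\bigl(1+\varepsilon3^s\sum_i3^{-i}\bigr)\fe[u]^{1/2}$.
\end{proof}

Put $\bar r=\max(r,2)$ for the graph distance, and $\bar r=\max(r,\sqrt{3/2})$
for a Euclidean radius.  In both cases $\bar r=r$ outside $B_1$ and
$\bar r\leq\max(|x|,2)$.  We say that $(X,r)$ is \emph{confined} if
\begin{equation}\label{eq:confined}
 \norm{\bar r^{-s}u}^2\leq\vartheta\,\fe[u]\quad\text{for all }u\in\ell^2(X),
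 \qquad\vartheta=(20/21)^s.
\end{equation}
By Lemma~\ref{lem:criterion}, there is $\varepsilon_s>0$ such that confinement
follows from \eqref{eq:criterion} with $w=\bar r$, $\kappa=11/10$ and
$\varepsilon=\varepsilon_s$.

\section{Volume growth and the constant at infinity}

In this section $G$ is the full automorphism group of $X$.  It is locally compact
and totally disconnected for pointwise convergence.  We normalize Haar measure by
$|G_o|=1$.  The set $\widetilde B_\rho=\{g:go\in B_\rho\}$ is compact, open and
symmetric, has measure $V(\rho)$, and $\widetilde B_n=\widetilde B_1^n$.  The
generating set $\widetilde B_1\setminus G_o$ is a single double coset of $G_o$
and is closed under inversion.  The modular function is therefore $1$ on it, and
$G$ is unimodular.

A $K$-approximate group is a symmetric set $H$, containing the identity, such
that $H^2$ is covered by $K$ left translates of $H$.  We use three known results,
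in which $K'$ depends only on $K$.

\begin{enumerate}[label=(F\arabic*)]
\item If $B\subset G$ is non-empty, compact and open, and
$\norm{\1_B*\1_B}_2^2\geq|B|^3/K$, then there are an open precompact
$K'$-approximate group $H$ and $g\in G$ with $|B\cap gH|\geq|B|/K'$.  This is
Tao's Balog--Szemer\'edi--Gowers theorem for unimodular groups
\cite[Theorems~4.6 and~5.2]{Tao}.
\item Every open precompact $K$-approximate group $H\subset G$ is covered by $K'$
left cosets of an open subgroup $\Gamma$ which, modulo a compact open normal
subgroup, is nilpotent of rank and step at most $K'$.
\item If $V(3n)\leq KV(n)$ for some integer $n\geq K'$, then $Q(X)\leq K'$.  This
follows from Tessera--Tointon \cite[Theorem~1.3]{TT} and the Bass--Guivarc'h
formula.
\end{enumerate}

Statement (F2) combines two theorems.  By Carolino \cite[Theorem~1.9]{Carolino}
(see \cite[Theorem~6.10]{TT}), $H$ is covered by $O_K(1)$ left cosets of a
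subgroup $\Gamma_1$ that is a Lie group modulo a compact normal subgroup
$\Gamma_0$.  The group $\Gamma_1$ is locally compact, hence closed, and hence
open.  By total disconnectedness, $\Gamma_1/\Gamma_0$ is discrete.  Now $H$ is
covered by $O_K(1)$ left translates of the $K^3$-approximate group
$H^2\cap\Gamma_1$, whose image in $\Gamma_1/\Gamma_0$ is finite.  By
Breuillard--Green--Tao \cite[Theorem~1.6]{BGT}, this image is covered by $O_K(1)$
left cosets of a group that is nilpotent, of rank and step $O_K(1)$, modulo a
finite normal subgroup.  Take for $\Gamma$ the preimage of that group.

The following lemma is the source of the number $\pi^2/8$.

\begin{lemma}\label{lem:trace}
For $0<\kappa<\pi^2/8$ and $\varepsilon>0$ there are $Q_0$ and $R$ such that
\[
 V(\rho)\,\mu(\kappa\rho^{-2})\leq\varepsilon
 \qquad\text{whenever }Q(X)\geq Q_0\text{ and }\rho\geq R.
\]
\end{lemma}

\begin{proof}
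Write $\nu=\kappa\rho^{-2}$, $\mu=\mu(\nu)$ and $V=V(\rho)$.  Assume that
$V\mu>\varepsilon$.  We show that $Q(X)$ is bounded if $\rho$ is large.  All
constants in this proof depend only on $\kappa$ and $\varepsilon$.

\smallskip\noindent\emph{Step (a): the ball lies in a hemisphere.}
The vectors $F(x)=\mu^{-1/2}E(\nu)\delta_x$ have norm one.  The kernel
$\phi(x,y)=\ip{F(x)}{F(y)}$ is $G$-invariant, and since $E(\nu)$ is a projection,
\begin{equation}\label{eq:phi}
 \sum_x\phi(o,x)^2=1/\mu<V/\varepsilon.
\end{equation}
The average of $\phi(o,y)$ over $S_1$ is
$\mu^{-1}\ip{\delta_o}{PE(\nu)\delta_o}\geq1-\nu$.  By arc-transitivity, every
edge thus subtends an angle at most
$\arccos(1-\nu)=(1+o(1))\sqrt{2\kappa}/\rho$.  Now $\sqrt{2\kappa}<\pi/2$.  The
triangle inequality for angles gives $\eta>0$ such that, for large $\rho$,
\[
 \phi(o,x)\geq\eta\qquad\text{for }|x|\leq(1+\eta)\rho.
\]
In particular \eqref{eq:phi} implies
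\begin{equation}\label{eq:slow}
 V((1+\eta)\rho)\leq V/(\varepsilon\eta^2).
\end{equation}

\smallskip\noindent\emph{Step (b): the ball has large energy.}
Let $B=\widetilde B_\rho$.  The vector $\sum_{x\in B_\rho}F(x)$ has inner product
at least $\eta V$ with $F(o)$.  Using unimodularity and $B=B^{-1}$,
\[
 \eta^2V^2\leq\sum_{x,y\in B_\rho}\phi(x,y)
 =\int_G(\1_B*\1_B)(g)\,\phi(o,go)\,dg
 \leq\norm{\1_B*\1_B}_2\,\mu^{-1/2}.
\]
Hence $\norm{\1_B*\1_B}_2^2\geq\varepsilon\eta^4V^3$.  By (F1) there are a
constant $K$, an open precompact $K$-approximate group $H$ and $g\in G$ such that
$U=B\cap gH$ has measure at least $V/K$.

\smallskip\noindent\emph{Step (c): covering.}
Let $n=\lfloor\eta\rho\rfloor$, and let $Y\subset\widetilde B_n$ be maximal such
that the sets $yU$, $y\in Y$, are disjoint.  These sets lie in
$\widetilde B_{(1+\eta)\rho}$, so \eqref{eq:slow} shows that $Y$ has at most
$K/(\varepsilon\eta^2)$ elements.  By maximality,
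\[
 \widetilde B_n\subset YUU^{-1}\subset YgH^2g^{-1}.
\]
Thus $\widetilde B_n$ is covered by boundedly many left translates of $gHg^{-1}$.
By (F2), it is covered by a bounded number $K_1$ of left cosets of a subgroup
$\Gamma$ as described there.

The number of cosets in $\widetilde B_j\Gamma$ increases strictly with $j$ until
$\widetilde B_j\Gamma=G$.  If $\rho$ is so large that $n\geq K_1$, then $\Gamma$
has finite index in $G$.  The graph $X$ is then quasi-isometric to a nilpotent
group of bounded rank and step, and $Q(X)$ is bounded.
\end{proof}

Combining the lemma with (F3) gives the decay required by the criterion.

\begin{proposition}\label{prop:large}
For $0<\kappa<\pi^2/8$ and $\varepsilon>0$ there are $Q_0$ and $R$, depending
only on $s,\kappa,\varepsilon$, such that if $Q(X)\geq Q_0$, then
\[
 \norm{\1_{B_\rho}E(9^{-i}\kappa\rho^{-2})}\leq\varepsilon3^{-(s+2)i}
 \qquad(\rho\geq R,\ i\geq0).
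\]
\end{proposition}

\begin{proof}
By (F3), we may choose $Q_0$ and $R$ so that $V(3\rho)\geq9^{s+2}V(\rho)$ for all
$\rho\geq R$.  Bounding the operator norm by the Hilbert--Schmidt norm,
\[
 \norm{\1_{B_\rho}E(9^{-i}\kappa\rho^{-2})}^2
 \leq V(\rho)\mu(9^{-i}\kappa\rho^{-2})
 \leq9^{-(s+2)i}\,V(3^i\rho)\,\mu\bigl(\kappa(3^i\rho)^{-2}\bigr).
\]
Apply Lemma~\ref{lem:trace} with $\varepsilon^2$ in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinity}]
Choose $\kappa'\in(\kappa,\pi^2/8)$ and $\varepsilon>0$ with
$(1+2\cdot3^s\varepsilon)^2\leq(\kappa'/\kappa)^s$.  Apply
Proposition~\ref{prop:large} with $\kappa'$, and then Lemma~\ref{lem:criterion}
with $w=\max(|x|,R)$.  For $\rho<R$ the set $\{w\leq\rho\}$ is empty.
\end{proof}

Sparsity takes care of the remaining bounded range of radii.

\begin{proposition}\label{prop:sparse}
There are $Q_0$, $R\geq2$ and $\sigma_*>0$, depending only on $s$, such that
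$(X,|\cdot|)$ is confined if $Q(X)\geq Q_0$ and $\sigma_R\leq\sigma_*$.
\end{proposition}

\begin{proof}
Take $Q_0$ and an integer $R\geq2$ from Proposition~\ref{prop:large}, with
$\kappa=11/10$ and $\varepsilon=\varepsilon_s$.  It remains to check
\eqref{eq:criterion} for $2\leq\rho<R$.  Put $\nu=9^{-i}\kappa\rho^{-2}<1/2$ and
choose an integer $i_0$ with $3^{i_0}\geq R$.  If $i\geq(s+2)i_0$, then
\[
 \norm{\1_{B_\rho}E(\nu)}\leq\norm{\1_{B_R}E(9^{i_0-i}\kappa R^{-2})}
 \leq\varepsilon_s3^{-(s+2)(i-i_0)}\leq\varepsilon_s3^{-(s+1)i}.
\]
For the finitely many smaller $i$, use
$\norm{\1_{B_\rho}E(\nu)}\leq\sigma_R/(1-\nu)\leq2\sigma_*$ and choose $\sigma_*$
small.
\end{proof}

\section{Local symmetry and confinement}

We now let $G$ and $m$ be as in Theorem~\ref{thm:local}.  For $0\leq\lambda<1$, a
\emph{$\lambda$-gauge} is a function $\psi:X\to[0,\infty)$ such that $\psi(o)=0$,
$\sqrt\psi$ is $1$-Lipschitz, and
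\begin{equation}\label{eq:gauge}
 P\psi=(1-\lambda)\psi+1,\qquad P(\psi^2)-(P\psi)^2\leq\frac{4\psi}m.
\end{equation}
A gauge satisfies $\psi(x)\leq|x|^2$, and $\psi=1$ on $S_1$.

\begin{lemma}\label{lem:gauge}
If $b$ is a harmonic realization, then $\norm{b(x)-b(o)}^2$ is a $0$-gauge.  In
general, $X$ has a $\lambda_0$-gauge $\psi$ with
\begin{equation}\label{eq:angle}
 \arccos(1-\lambda_0\psi(x))\leq|x|\arccos(1-\lambda_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be any map into a real Hilbert space with $G$-invariant distances and
edges of length one.  Put $\psi=\norm{b-b(o)}^2$, and fix $x$.  For $y\sim x$ let
$v_y=b(y)-b(x)$, and let $\bar v$ be the mean of these vectors.  Then
\begin{equation}\label{eq:increment}
 \psi(y)=\psi(x)+1+2\ip{b(x)-b(o)}{v_y}.
\end{equation}
The Gram matrix of the vectors $v_y-\bar v$ commutes with $G_x$, annihilates
constants, and has trace at most $D$.  Each non-zero eigenvalue has multiplicity
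at least $m$, and so is at most $D/m$.  Therefore
$D^{-1}\sum_y\ip{\xi}{v_y-\bar v}^2\leq\norm\xi^2/m$ for every vector $\xi$.
With \eqref{eq:increment}, this proves the variance bound in \eqref{eq:gauge}.
If $b$ is harmonic, then $\bar v=0$ and $P\psi=\psi+1$.

For the second assertion, let $E=E(\lambda_0+\varepsilon)$ and
$e=\ip{\delta_o}{\cL E\delta_o}$.  We have $e>0$, by transitivity and because
$E\ne0=E(0)$.  Set $b(x)=(2e)^{-1/2}E\delta_x$.  Its distances are invariant, and
\[
 \psi_\varepsilon(x):=\norm{b(x)-b(o)}^2=\frac{E(o,o)-E(o,x)}e.
\]
The average of $\psi_\varepsilon$ over $S_1$ is $1$, so all edges have length
one.  Moreover,
\[
 (P\psi_\varepsilon-\psi_\varepsilon)(x)=\frac{(\cL E)(o,x)}e
 =1-\ip{b(x)-b(o)}{\cL(b(x)-b(o))}.
\]
The last inner product lies between $\lambda_0\psi_\varepsilon(x)$ and
$(\lambda_0+\varepsilon)\psi_\varepsilon(x)$.

All the vectors $b(x)$ have the same norm.  The cosine of the angle between
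$b(o)$ and $b(x)$ is $1-\lambda_\varepsilon\psi_\varepsilon(x)$, where
$\lambda_\varepsilon=e/E(o,o)\in[\lambda_0,\lambda_0+\varepsilon]$.  Hence
\eqref{eq:angle} holds for $\psi_\varepsilon$ with $\lambda_\varepsilon$ in place
of $\lambda_0$.  Since $\psi_\varepsilon(x)\leq|x|^2$, a subsequence converges
pointwise as $\varepsilon\downarrow0$, and the limit has all the stated
properties.
\end{proof}

A gauge forces the random walk out of its sublevel sets, and this yields a
spectral estimate.

\begin{lemma}\label{lem:escape}
For every integer $j\geq1$ and $\varepsilon>0$ there is $m_0$ with the following
property.  Let $m\geq m_0$, and let $\psi$ be a $\lambda$-gauge with
$\lambda\leq\lambda_0$.  If $a\geq1$, $\lambda a\leq19/20$, $0<\nu\leq3/4$ and
$\nu a\leq2$, then
\[
 \norm{\1_{\{\psi\leq a\}}E(\nu)}^2\leq\varepsilon(\nu a)^j.
\]
\end{lemma}

\begin{proof}
Let $k\geq j$ be an integer to be chosen below.  Take $m$ so large that
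$\delta:=8(k+1)9^{k+2}/m\leq1/100$.

Let $Z=\alpha\psi+\beta$ with $0\leq\alpha\leq1\leq\beta$.  Then $\sqrt Z$ is
$1$-Lipschitz and at least $1$.  Fix $x$ and put $\bar Z=PZ(x)$.  It follows that
$Z(x)\leq4\bar Z$, and that $Z(y)\geq\bar Z/9$ for $y\sim x$.  By
\eqref{eq:gauge}, the variance of $Z$ over the neighbours of $x$ is at most
$16\alpha\bar Z/m$.  Taylor's formula and convexity give
\[
 P(Z^{-k})(x)\leq\bar Z^{-k}+k\alpha\delta\bar Z^{-k-1}
 \leq(\bar Z-\alpha\delta)^{-k}.
\]
Here $\bar Z-\alpha\delta=\alpha(1-\lambda)\psi(x)+\beta+(1-\delta)\alpha$ has
the same form as $Z$.  Iterating from $\alpha=\beta=1$, we find
\[
 P^n(1+\psi)^{-k}\leq\bigl(1+(1-\delta)\tau_n(\lambda)\bigr)^{-k},
 \qquad\tau_n(\lambda)=\sum_{i<n}(1-\lambda)^i.
\]
Let $\Omega=\{\psi\leq a\}$.  Since $\1_\Omega\leq(1+a)^k(1+\psi)^{-k}$, the
Schur test gives
\[
 \norm{\1_\Omega P^n\1_\Omega}\leq\gamma^k,\qquad
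 \gamma=\frac{1+a}{1+(1-\delta)\tau_n(\lambda)}.
\]

We may assume $\nu\geq\lambda_0$, since otherwise $E(\nu)=0$.  Choose $n$ even
with $20\leq n\nu\leq22$.  The function $\tau_n$ is decreasing, and
$\tau_n(\zeta)\geq(1-e^{-n\zeta})/\zeta$ for $0<\zeta<1$.  Taking $\zeta=\nu$
gives $\gamma\leq4\nu a$.  Taking $\zeta=19/(20a)$, for which $n\zeta\geq9.5$,
gives $\tau_n(\lambda)\geq1.05\,a$ and hence $\gamma\leq0.99$.  Finally,
$E(\nu)\leq(1-\nu)^{-n}P^n\leq A_0P^n$ with an absolute constant $A_0$.  Thus
\[
 \norm{\1_\Omega E(\nu)}^2\leq A_0(4\nu a)^j(0.99)^{k-j}.
\]
Choose $k$ so that $A_04^j(0.99)^{k-j}\leq\varepsilon$.
\end{proof}

In the non-amenable case the lemma applies only where $\lambda_0\psi$ stays below
$1$.  The angle estimate shows that this is enough.

\begin{proposition}\label{prop:symmetric}
There is $m_0=m_0(s)$ such that $(X,r)$ is confined whenever $m\geq m_0$, for the
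graph distance and for every Euclidean radius.
\end{proposition}

\begin{proof}
Let $\kappa=11/10$ and $\nu=9^{-i}\kappa\rho^{-2}$.  Suppose that
$\{\bar r\leq\rho\}\subset\{\psi\leq a\}$, where $a\leq\rho^2$ and $\psi,a,\nu$
satisfy the hypotheses of Lemma~\ref{lem:escape}.  Then $\nu a\leq9^{-i}\kappa$,
and that lemma, with $j\geq s+1$ and $\varepsilon=\varepsilon_s^2\kappa^{-j}$,
gives \eqref{eq:criterion}.

For a Euclidean radius we may assume $\rho^2\geq3/2$, so that $\nu\leq11/15$.
Take $\psi=r^2$ and $a=\rho^2$.

For the graph distance we may assume $\rho\geq2$ and $\nu\geq\lambda_0$.  Let
$\psi$ be the $\lambda_0$-gauge.  If $\lambda_0=0$, take $a=\rho^2$.  Otherwise
put $c=\sqrt{\kappa/2}$.  Since $\lambda_0\leq\kappa\rho^{-2}$, convexity of
$\arcsin$ gives
\[
 \rho\arccos(1-\lambda_0)=2\rho\arcsin\sqrt{\lambda_0/2}
 \leq2\rho\arcsin(c/\rho)\leq4\arcsin(c/2).
\]
The last angle is acute and has cosine $2(29/40)^2-1>1/20$.  By
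\eqref{eq:angle}, $\lambda_0\psi\leq19/20$ on $B_\rho$.  We may therefore take
$a=\min\bigl(\rho^2,19/(20\lambda_0)\bigr)\geq1$.
\end{proof}

The gauge also controls the local quantities that enter the remainder.

\begin{lemma}\label{lem:small}
One has $t^3\leq4/m$ and $\omega^6\leq500/m$.  If $X$ has a $0$-gauge, then
$t\leq4/m$ and $\sigma_j\leq4(j+1)/\sqrt m$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $\psi$ be a $\lambda$-gauge, let $a>0$ with $\lambda a<1$, and put
$\Omega=\{\psi\leq a\}$.  Let $P'$ keep those entries $P(x,y)$ for which
$\psi(y)\leq\min(\psi(x),a)$.  Then $P\1_\Omega\leq P'+P'^*$ entrywise.  The row
of $P'$ at $x$ vanishes unless $\psi(x)\leq(\sqrt a+1)^2$, and
$P\psi(x)-\min(\psi(x),a)\geq1-\lambda a$.  By Chebyshev's inequality, the row
sums of $P'$ are at most $4(\sqrt a+1)^2/(m(1-\lambda a)^2)$.  Its column sums
are at most one.  The Schur test gives
\begin{equation}\label{eq:orientation}
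 \norm{P\1_\Omega}\leq\frac{4(\sqrt a+1)}{(1-\lambda a)\sqrt m}.
\end{equation}
With $\lambda=0$ and $a=j^2$, this is the bound for $\sigma_j$.

Put $\varrho=1-\lambda$.  Over the neighbours of a point of $S_1$, the function
$\psi$ has mean $1+\varrho$ and variance at most $4/m$.  As $\psi=1$ on $S_1$, it
follows that $t\leq4/(m\varrho^2)$.  For $\lambda=0$ this gives $t\leq4/m$.

From now on let $\lambda=\lambda_0$, so that $\varrho=\norm P$.  Then
$t\leq\varrho$, and hence $t^3\leq4/m$.  Take $a=1+\varrho+\varrho^2/2$, for which
$1-\lambda a\geq\varrho^2/2$.  By \eqref{eq:orientation},
$\norm{P\1_\Omega}\leq21/(\varrho^2\sqrt m)$.  By Chebyshev's inequality, the
probability distribution $g=P^2\delta_o$ has mass at most $16/(m\varrho^4)$
outside $\Omega$.  Also $0\leq P^2g\leq p_4$ pointwise, by Cauchy--Schwarz and
transitivity.  Splitting $g$ along $\Omega$,
\[
 p_6=\ip{g}{P^2g}\leq\norm{P\1_\Omega}\sqrt{p_4p_6}+\frac{16p_4}{m\varrho^4}.
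\]
Thus $\omega^2\leq\norm{P\1_\Omega}^2+32/(m\varrho^4)\leq500/(m\varrho^4)$.
Since $\omega\leq\varrho$, we conclude that $\omega^6\leq500/m$.
\end{proof}

\section{Reduction to the first shell and closure}

Assume that $(X,r)$ is confined.  Let $W=r^{-2s}$ on $X\setminus\{o\}$, and put
\[
 \fq_z[u]=\fe[u]-z\ip{u}{Wu}.
\]
The associated bilinear form is written $\fq_z(u,v)$.  Inequality
\eqref{eq:confined} has two consequences.  First, if
$z\vartheta\leq(1+\vartheta)/2$, then
\begin{equation}\label{eq:coercive}
 \fq_z[h]\geq\tfrac12(1-\vartheta)\fe[h]\qquad\text{whenever }h=0\text{ on }B_1.
\end{equation}
Second, $\norm{\1_{B_j}h}\leq j^s\fe[h]^{1/2}$ for $j\geq2$ and every $h$.  Hence,
if $v$ is supported in $B_j$ and $\chi$ is bounded on $[-1,1]$,
\begin{equation}\label{eq:dual}
 |\ip{\chi(P)v}{h}|\leq j^s\norm\chi_\infty\norm v\,\fe[h]^{1/2}.
\end{equation}
We also use Taylor's formula in the form
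\begin{equation}\label{eq:taylor}
 \cL^s=\sum_{i<k}\binom si(-P)^i+\chi_k(P)P^k,
\end{equation}
where each $\chi_k$ is bounded on $[-1,1]$.

\begin{proposition}\label{prop:reduction}
There is $\omega_0=\omega_0(s)>0$ such that, if $(X,r)$ is confined and
$\omega\leq\omega_0$, then
\[
 \bigl|D^{-s}C_s(X)-1-\lambda_{\min}(M_s)\bigr|\leq Aq\omega.
\]
If \eqref{eq:C} is restricted to functions invariant under the stabilizer of $o$,
the same holds with the eigenvalue of $M_s$ on the constant vector.
\end{proposition}

\begin{proof}
For $f$ supported on $S_1$, put
\[
 g=s(1-W)^{-1}\Pi_2Pf,\qquad\tilde f=f+g.
\]
Every admissible function has the form $\tilde f+h$ with $h=0$ on $B_1$.  Since
$|g|\leq AP|f|$, the identities \eqref{eq:moments} give
\[
 \norm{Pf}+\norm g\leq A\sqrt q\,\norm f,\qquad
 \norm{P^2f}+\norm{Pg}\leq A\sqrt q\,\omega\norm f.
\]
Using \eqref{eq:taylor} with $k=3,2,1$, we obtain, up to errors
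$O(q\omega)\norm f^2$,
\[
 \fe[f]=\norm f^2-s\ip{f}{Pf}+\binom s2\norm{Pf}^2,\qquad
 \ip{g}{\cL^sf}=-s\ip{g}{Pf},\qquad
 \fe[g]=\norm g^2.
\]
Also $\ip{g}{(1-W)g}=s\ip{g}{Pf}$.  Consequently,
\begin{equation}\label{eq:effective}
 \fq_z[\tilde f]=\ip{f}{(M_s+1-z)f}+O\bigl(q(\omega+|1-z|)\bigr)\norm f^2.
\end{equation}

The choice of $g$ cancels the leading coupling to $h$.  Indeed,
\[
 \fq_z(\tilde f,h)=\ip{\chi_2(P)P^2f+\chi_1(P)Pg+(1-z)Wg}{h}.
\]
The vectors $P^2f$, $Pg$ and $Wg$ are supported in $B_3$.  By \eqref{eq:dual},
\[
 |\fq_z(\tilde f,h)|\leq A\sqrt q\,(\omega+|1-z|)\norm f\,\fe[h]^{1/2}.
\]
For $z$ close to $1$, we may use \eqref{eq:coercive} and complete the square:
\begin{equation}\label{eq:square}
 \fq_z[\tilde f+h]\geq\fq_z[\tilde f]-Aq(\omega+|1-z|)^2\norm f^2.
\end{equation}

Let $z_\pm=1+\lambda_{\min}(M_s)\pm Kq\omega$.  If $Kq\leq1$, then
\eqref{eq:order} gives $|1-z_\pm|\leq A\omega$, with $A$ independent of $K$.  The
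errors in \eqref{eq:effective} and \eqref{eq:square} are then at most
$A'q\omega\norm f^2$, where $A'$ is also independent of $K$.  Choose $K>2A'$ and
then $\omega_0$ small, recalling that $q\leq\omega^2$.  It follows that
$\fq_{z_-}\geq0$ on all admissible functions, whereas $\fq_{z_+}[\tilde f]<0$
when $f$ is a lowest eigenvector of $M_s$.  Thus
$z_-\leq D^{-s}C_s(X)\leq z_+$.

The map $f\mapsto\tilde f$ commutes with the stabilizer, which proves the last
assertion.
\end{proof}

Repeating the coupling estimate one shell at a time controls all higher orders.

\begin{proposition}\label{prop:balls}
After decreasing $\omega_0$, the assumptions of Proposition~\ref{prop:reduction}
imply
\[
 0\leq C_s^{(j)}(X)-C_s(X)\leq A_{s,j}D^s\sigma_j^{2j}\qquad(j\geq1).
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $j$.  Let $n>j$ and $z=D^{-s}C_s^{(n)}(X)$.
By \eqref{eq:order} and \eqref{eq:upper}, $z\leq1+O_s(\omega^2)$, so
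\eqref{eq:coercive} applies.  Let $u$ be a minimizer supported in $B_n$, with
$\ip{u}{Wu}=1$.  Put $u_i=\Pi_iu$ and $h_i=u-u_1-\cdots-u_i$.  The
Euler--Lagrange equation gives $\fq_z(u,h_i)=0$, that is,
\[
 \fq_z[h_i]=-\sum_{l=1}^i\ip{\cL^su_l}{h_i}.
\]
For $i\leq j$, apply \eqref{eq:taylor} to the $l$th term with $k=i-l+1$.  The
polynomial part maps $u_l$ to a function supported in $B_i$, which is orthogonal
to $h_i$.  Moreover, $\norm{P^ku_l}\leq\sigma_j^k\norm{u_l}$.  By
\eqref{eq:coercive} and \eqref{eq:dual},
\[
 \fe[h_i]^{1/2}\leq A\sum_{l=1}^i\sigma_j^{\,i-l+1}\norm{u_l}.
\]
Here $\norm{u_1}\leq1$, and $\norm{u_l}\leq l^s\fe[h_{l-1}]^{1/2}$ for $l\geq2$.
Induction gives $\fe[h_i]\leq A\sigma_j^{2i}$ for $i\leq j$.

The function $v=u-h_j$ is supported in $B_j$ and satisfies
\[
 \fq_z[v]=\fq_z[h_j]\leq A\sigma_j^{2j},\qquad
 \ip{v}{Wv}\geq1-A\sigma_j^{2j}.
\]
If $A\sigma_j^{2j}\leq1/2$, this gives
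$C_s^{(j)}-C_s^{(n)}\leq2AD^s\sigma_j^{2j}$.  Otherwise a bound of this form
follows from \eqref{eq:upper}.  Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:infinity} with $\kappa=6/5<\pi^2/8$.  Since
$\max(|x|,R)\leq R|x|$ for $x\ne o$, we get $C_s(X)\geq R^{-2s}D^s$.  The upper
bound in (i) is \eqref{eq:upper}.

On the completion of the admissible functions for $\fe^{1/2}$, the form
$\ip{u}{Wu}$ is represented by a non-negative operator of norm $D^s/C_s(X)$.  The
vertices of $B_R$ contribute an operator of finite rank.  The other vertices
contribute an operator of norm at most $(5/6)^s$.  If $D^{-s}C_s(X)<(6/5)^s$,
the norm thus exceeds the essential norm and is an eigenvalue, so $C_s(X)$ is
attained.  For large $D$ this condition follows from \eqref{eq:upper}.  For
$s\leq2$ it always holds, because $Q(X)>1$ forces $D\geq3$, and Jensen's
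inequality gives
\[
 \fe[\delta_y]\leq(1+1/D)^{s/2}\leq(4/3)^{s/2}<(6/5)^s.
\]

Now take the larger of the constants $Q_0$ and $R$ used here and in
Proposition~\ref{prop:sparse}, and take $\sigma_*\leq\omega_0$.  If
$\sigma_R\leq\sigma_*$, then $X$ is confined and $\omega\leq\sigma_R$.
Propositions~\ref{prop:reduction} and~\ref{prop:balls} give (iii), and
\eqref{eq:order} gives (ii).  If $\sigma_R>\sigma_*$, then (ii) follows from (i)
after enlarging $A$.
\end{proof}

To deduce \eqref{eq:hardy}, note that $-M_1$ has non-negative entries.  Its row
sums equal $t+\frac43(q-t^2-1/D)$, because the two-step paths from $S_1$ to $S_1$
through $S_1$ and through $o$ contribute $t^2$ and $1/D$ to $q$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For large $m$, Proposition~\ref{prop:symmetric} gives confinement, and
Lemma~\ref{lem:small} gives $\omega\leq Am^{-1/6}$ and $t+q\leq Am^{-1/3}$.
Proposition~\ref{prop:reduction} and \eqref{eq:order} then prove
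\eqref{eq:local}.  Attainment follows as in the preceding proof, with $B_1$ in
place of $B_R$ and $\vartheta$ in place of $(5/6)^s$, since $D>m$.

If $X$ is amenable or has a harmonic realization, it has a $0$-gauge by
Lemma~\ref{lem:gauge}.  Then $\omega\leq\sigma_2\leq12/\sqrt m$ and
$t+q\leq A/m$.  The improved bounds follow from
Propositions~\ref{prop:reduction} and~\ref{prop:balls} and
Lemma~\ref{lem:small}.
\end{proof}

\section{Examples and the Dirichlet convention}

Let $J$ denote the all-ones matrix on $S_1$.  For $2$-arc-transitive graphs, the
matrix $M_s$ depends on a single parameter besides the degree.

\begin{corollary}\label{cor:twoarc}
Let $X$ be an infinite $2$-arc-transitive graph in which vertices at distance two
have $c$ common neighbours.  Put $k_s=s^2/(1-4^{-s})$.  Then, uniformly in $X$ as
$D\to\infty$,
\[
 C_s(X)=D^s+D^{s-1}\left[\binom s2-k_s
 +\min\Bigl\{0,\ c\binom s2-(c-1)k_s\Bigr\}+O_s(cD^{-1/6})\right].
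\]
In particular $C_1(X)=D-\frac43c\,(1+O(D^{-1/6}))$.  If $c=1$, $s>1$ and $D$ is
large, no minimizer is invariant under the stabilizer of $o$.
\end{corollary}

\begin{proof}
The stabilizer is $2$-transitive on $S_1$, so $m=D-1$.  There are no triangles,
since otherwise $X$ would be complete.  Counting paths of length two gives
$q\leq2c/D$ and
\[
 D^2M_s=\Bigl(\binom s2-k_s\Bigr)(D-c)I+\Bigl(c\binom s2-(c-1)k_s\Bigr)J.
\]
The eigenvalues of $J$ are $0$ and $D$, and Theorem~\ref{thm:local} gives the
formula.  If $c=1$ and $s>1$, the last assertion of
Proposition~\ref{prop:reduction} shows that restriction to invariant functions
raises the infimum by $(\binom s2+o(1))D^{s-1}$.
\end{proof}

\begin{remark}[Lattices]
On $\Z^N$ with its Euclidean norm, let $\mathcal B$ count the two-step paths
between points of $S_1$ through vectors of norm $\sqrt2$.  As computed in
\cite[Section~5]{Lizama}, its eigenvalue is $4N-4$ on constants, and its other
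eigenvalues are $2N-4$ and $2N-2$.  We have
\[
 D^2M_s=\binom s2J-\Bigl(\frac{s^2}{1-2^{-s}}-\binom s2\Bigr)\mathcal B+O(1).
\]
The constant vector gives the lowest eigenvalue for large $N$.  Hence, for every
$s>0$,
\[
 C_s(\Z^N)=(2N)^s+\Bigl(3s(s-1)2^{s-2}-\frac{s^24^s}{2^s-1}\Bigr)N^{s-1}
 +O_s(N^{s-3/2}),
\]
in agreement with \cite{Lizama} for integer $s$.

On the root lattice of type $A_N$, with the roots as neighbours of $0$, one has
$D=N(N+1)$ and $t=2(N-1)/D$.  The symmetric group gives $m=N$ for $N\geq4$.  Three
roots can sum to a root only if they involve at most four coordinates, so
$q=O(N^{-2})$.  For either radius,
\[
 C_s=D^s\bigl(1-2s/N+O_s(N^{-2})\bigr).
\]
Both examples show that the bound $A/m$ in Theorem~\ref{thm:local} has the right
order.
\end{remark}

\begin{remark}[Other families]
The $N$th Cartesian power of any infinite arc-transitive graph has $m\geq N-1$,
so $C_s\sim D^s$ as $N\to\infty$.  The same asymptotic holds as $D\to\infty$
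among all graphs whose vertex stabilizer induces a primitive group $F$ on $S_1$,
provided $D$ is not a prime power.  Indeed, non-trivial normal subgroups of $F$
are transitive, so $F$ acts faithfully on every non-zero invariant space of
functions of mean zero.  It has no non-trivial abelian normal subgroup, so
Jordan's theorem bounds $|F|\geq D$ in terms of $m$.
\end{remark}

\begin{remark}[The hypotheses]
Neither growth nor sparsity alone gives $C_s\sim D^s$.  The free product of
$k\geq2$ complete graphs on $n\geq3$ vertices has exponential growth and degree
$D=k(n-1)$.  The indicator of a clique through $o$, with $o$ removed, gives
$C_1\leq D-(n-2)$.  Thus $C_1/D$ stays away from $1$ as $n\to\infty$.

Next, let $Y$ be a finite arc-transitive graph of degree $k$ and girth greater
than $2R+3$.  A component of the direct product $Y\times\Z^2$ is arc-transitive
and has $\sigma_R\leq2/\sqrt k$.  Its growth is quadratic, and linear cut-offs of
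$1-\delta_o$ show that $C_1=0$.
\end{remark}

\begin{remark}[The punctured Dirichlet Laplacian]
Let $P_0$ be the compression of $P$ to $\ell^2(X\setminus\{o\})$, and use
$D^s(I-P_0)^s$ in place of $L^s$ in \eqref{eq:C}.  Then
Theorems~\ref{thm:main} and~\ref{thm:local} hold with
$M_s-\binom s2D^{-2}J$ in place of $M_s$.

Indeed, for $\varepsilon>0$ the function $(1+\varepsilon-x)^{-s/2}$ has
non-negative Taylor coefficients, and $0\leq P_0\leq P$ entrywise.  Therefore
\[
 \norm{w^{-s}(1+\varepsilon-P_0)^{-s/2}}\leq\norm{w^{-s}(1+\varepsilon-P)^{-s/2}}.
\]
Letting $\varepsilon\downarrow0$ transfers Theorem~\ref{thm:infinity} and
\eqref{eq:confined} to $P_0$.  The upper bounds from \eqref{eq:moments} and
\eqref{eq:upper} remain valid, so Section~5 applies unchanged, with
$\Pi_1P_0^2\Pi_1=\Pi_1P^2\Pi_1-D^{-2}J$.  On $\Z^N$, the coefficient of $N^{s-1}$
changes by $-2^{s-1}\binom s2$.
\end{remark}

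\section{Scope and further questions}

The order $s$ is fixed throughout.  The constants in Theorems~\ref{thm:main}
and~\ref{thm:infinity} are not made effective, because they come from (F2) and
(F3).  Theorem~\ref{thm:local} uses neither result.  We give only the first
correction in closed form.  Proposition~\ref{prop:balls} reduces the later ones,
such as the third coefficient of \cite{Lizama}, to eigenvalue problems on finite
balls.

We do not know whether $\pi^2/8$ is optimal in Theorem~\ref{thm:infinity}, or
whether the exponent $1/3$ in \eqref{eq:local} can be raised to $1$ for
non-amenable graphs.  It would also be interesting to find the least growth
degree beyond which the Hardy constant of every arc-transitive graph is attained.
Theorem~\ref{thm:main} shows that this number is finite, and it is the natural
counterpart of the transition at dimension nine in \cite{LizamaLow,Alpay}.

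\end{document}
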